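# Hyper-sparsity of metallic density matrices in wavelets adapted to the Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wavelets are known to compress the density matrix, and for a metallic chain of $N$ atoms the number of coefficients was found numerically to grow as $N^{1.66}$. In three dimensions the best general bound, from pole expansion and nested dissection, is $N^{4/3}$. We show that every finite-range Hamiltonian has an orthonormal basis of compactly supported wavelets in which the zero-temperature density matrix is diagonal to any prescribed accuracy. No periodicity is needed, and the gap may close as any power of $N$. Up to logarithms, the wavelet transform takes $N$ coefficients and exact arithmetic operations in one and two dimensions, and $N^{7/6}$ in three. A basis chosen independently of the Hamiltonian needs order $N^2$ coefficients in the worst case. If the Green function decays diffusively, we also obtain a numerically stable representation of nearly linear size in three dimensions.

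---

O(N) methods for the electronic structure rest on the near-sightedness of the density matrix $F$ [1,2]. In an insulator its elements decay exponentially, and most of them can be dropped. In a metal at zero temperature the decay is only algebraic. Goedecker and Ivanov [3] proposed to exploit localization in Fourier space as well. For a one-dimensional periodic model they found that $F$ is much sparser in a basis of Daubechies wavelets, an effect they named hyper-sparsity. For metallic chains of 16 to 128 atoms their number of coefficients grew with the exponent 1.66.

Nearly linear scaling in one dimension was later obtained from the low rank of the off-diagonal blocks of $F$ [4], a property recently advocated for gapless systems in general [5]. In higher dimensions these ranks can be as large as the area of a cut. The best bound known to us for arbitrary Hamiltonians comes from expanding $F$ in resolvents [6] and factorizing each of them by nested dissection [7]. This takes $O(N\log N)$ coefficients per pole in two dimensions and $O(N^{4/3})$ in three. We will lower these counts to $O(N)$ and $O(N^{7/6})$, and reach the same exponents with orthonormal wavelets that diagonalize $F$.

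The idea of splitting off nearly full and nearly empty local orbitals, scale by scale, is due to Fishman and White [8]. It has been pursued numerically in higher dimensions [9], and rigorous wavelet constructions exist for particular translation-invariant models [10]. Our fast transform combines marching [11] with the block Krylov inversion of Eberly et al. [12]. Used separately, these two methods give the exponents $4/3$ and $3/2$.

We consider a cube $\Lambda$ of $N=L^d$ cells, with $d\le3$, $L$ a power of two, and open or periodic boundaries. Each cell carries $b$ orthonormal basis functions. A matrix is *local* if it couples only cells whose coordinates differ by at most one. Finite-range tight-binding, finite-difference and scaling function discretizations are local once their sites are grouped into cells.

Let $H$ be local and Hermitian. We measure energies from the Fermi level, in units for which the operator norm satisfies $\|H\|\le1$. We assume that no eigenvalue lies in $(-\Delta,\Delta)$, and $F$ is the projector on the negative spectrum. "Within $\varepsilon$" refers to the Frobenius norm, which bounds the operator norm. For $0<\Delta,\varepsilon\le\frac12$ put

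$$\lambda=\log\frac{N}{\Delta\varepsilon},\qquad \gamma=\max\Big(1,\frac32-\frac1d\Big).\tag{1}$$

Constants depend only on $b$ and $d$, and $\tilde O$ also hides a fixed power of $\lambda$. Metals are included because $\Delta$ enters only through its logarithm. For any $H$, the Fermi levels that lie within $N^{-2}$ of the spectrum form a set of length at most $2b/N$.

For an adapted basis the coefficients of the transform have to be counted too. A *representation* of a matrix $M$ is a list of steps $y\leftarrow\alpha y'+\alpha'y''$, with fixed complex $\alpha,\alpha'$, that leads from the components of an arbitrary vector $u$ to those of $Mu$. Its length measures both the storage and the work of a matrix times vector product. A matrix truncated to $k$ elements in a Daubechies basis has a representation of length $O(k+N)$, so this extends the count of Ref. [3].

We say that $M$ has *cost* at most $c$ if it is a limit of matrices with representations of length at most $c$. Bounds on the cost pass to limits. Costs add under products, and under sums up to the number of rows.

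**Theorem 1.** *For every such $H$ there are a unitary $U$ and a diagonal matrix $\Omega$ of zeros and ones such that $U\Omega U^\dagger$ is within $\varepsilon$ of $F$, with the following properties.*

*(a) Each column of $U$ is assigned to a dyadic cube and vanishes outside it. A cube of side $\ell$ has $\tilde O(\ell^{d-1})$ columns.*

*(b) $U$ and $U^\dagger$ are within $\varepsilon$ of matrices of cost $\tilde O(N^\gamma)$. This is $\tilde O(N)$ for $d=1,2$ and $\tilde O(N^{7/6})$ for $d=3$.*

*(c) $U$ is a product of unitaries acting on two coordinates each. Their number is $\tilde O(N)$ for $d=1,2$ and $\tilde O(N^{4/3})$ for $d=3$.*

*Moreover, $F$ itself is within $\varepsilon$ of a matrix of cost $O(\lambda^2N^\gamma)$.*

We first recall how the sign function is approximated by sinc quadrature [13], in a form that keeps the poles away from zero. For $0<\delta,\eta\le\frac12$ let

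$$r(x)=\frac h\pi\sum_t\frac{\delta\cosh t}{x-i\delta\sinh t}\equiv\sum_z\frac{a_z}{x-z},\tag{2}$$

where $t$ runs over the points of $h(\mathbb Z+\frac12)$ with $|t|\le t_0$, and $h\le1$. This function is real and odd on the real axis. For $x=\delta\cosh a$, the identity $\cosh^2a+\sinh^2t=\cosh(t+a)\cosh(t-a)$ gives $r(x)=\frac h\pi\sum_t\operatorname{sech}(t-a)$. By Poisson summation the untruncated sum is $1+O(e^{-\pi^2/h})$, and the omitted terms are $O(e^{a-t_0})$. With $1/h=\log(C/\eta)$ and $t_0=\log(C/(\delta\eta))$ for a large constant $C$, we obtain

$$|r(x)-\operatorname{sign}x|\le\eta\quad(\delta\le|x|\le1),\qquad |z|\ge\frac{\delta h}2,\qquad 0<a_z\le|z|.\tag{3}$$

The last bound follows from $h\coth(h/2)\le h+2<\pi$. The number of poles is $O(\log(1/\eta)\log(1/(\delta\eta)))$. The function $r(\sqrt x)/\sqrt x=\sum_za_z/(x+|z|^2)$ approximates $x^{-1/2}$ on $[\delta^2,1]$ with relative error $\eta$.

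Before adapting the basis, we show that adaptation is necessary. No prescribed basis achieves the exponent 1.66, or any exponent below 2, for all metals.

**Proposition.** *Let $b=1$ and $N\ge4$, with periodic boundaries. For every orthonormal basis $u_1,\dots,u_N$ there is a local $H$ with $\Delta=\sin(\pi/N)$ such that no matrix with at most $N^2/2000$ nonzero elements in this basis is within $1/130$ of $F$.*

*Proof.* Join all cells into one ring of nearest neighbours. Put the hopping $-\frac12$ on its bonds and reverse the sign of one bond. The levels are $-\cos((2k+1)\pi/N)$. For odd distance $x-y$ along the ring,

$$|F_{xy}|=\frac1{N|\sin(\pi(x-y)/N)|}\ge\frac1N .$$

Now conjugate $H$ by a diagonal matrix of independent random phases $\zeta_x=(\pm1\pm i)/\sqrt2$. The products $\zeta_x\bar\zeta_y$ with $x\ne y$ are orthonormal random variables of mean zero. If $w_i$ is the weight of $u_i$ on the even sites, the element $X=\langle u_i,Fu_j\rangle$ therefore obeys

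$$\mathbb E|X|^2\ge N^{-2}\,[\,w_i(1-w_j)+w_j(1-w_i)\,].$$

The bracket is at most 1 and has average $\frac12$ over $i,j$. It is thus at least $\frac14$ for a third of the pairs.

Since $X$ has degree two in independent signs, Bonami's inequality [14] gives $\mathbb E|X|^4\le81(\mathbb E|X|^2)^2$. By the Paley–Zygmund inequality, each of these pairs has $|X|^2\ge1/(8N^2)$ with probability at least $1/324$. Some choice of phases therefore gives at least $N^2/972$ such elements. More than $N^2/2000$ of them are omitted, and the squared error exceeds $1/16000$. ∎

We now construct the adapted wavelets. For a dyadic cube $B$, let $H_B$ be the restriction of $H$ to $B$. Let $\partial_B$ project on the cells of $B$ that have a neighbour in $\Lambda\setminus B$. Put

$$\theta=c_0\varepsilon N^{-4},\qquad \eta=e^{-C_0\lambda^2},$$

with a small constant $c_0$ and a large constant $C_0$. Take $r$ from Eq. (2) with this $\eta$ and $\delta=\Delta$. It has $p=O(\lambda^4)$ poles.

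For $\sigma=-1$ (occupied) and $\sigma=+1$ (empty), define a positive semidefinite matrix on $B$ by

$$\langle u,Q_B^\sigma u\rangle=\|(r(H_B)-\sigma)u\|^2+\sum_z\|\partial_B(H_B-z)^{-1}u\|^2 .\tag{4}$$

The first term tests the occupation of $u$ in the isolated cube. The second tests whether the waves emitted by $u$ reach the surface, and takes the place of the vanishing moments of an ordinary wavelet. Only $H_B$ enters, which will matter for the fast transform. We drop the index $\sigma$ when it is fixed.

An orbital that passes both tests in a small cube also passes them in a larger one. Let $u$ be supported in $B'\subset B$, and extend $v_z=(H_{B'}-z)^{-1}u$ by zero. Then $(H_B-z)v_z=u+1_{B\setminus B'}H\partial_{B'}v_z$. Since $z$ is imaginary,

$$\|(H_B-z)^{-1}u-v_z\|\le|z|^{-1}\|\partial_{B'}v_z\|.$$

From $a_z\le|z|$ and $\|\partial_Bv_z\|\le\|\partial_{B'}v_z\|$ we get

$$\|r(H_B)u-r(H_{B'})u\|\le\sum_z\|\partial_{B'}v_z\|,\qquad \|\partial_B(H_B-z)^{-1}u\|\le(1+|z|^{-1})\|\partial_{B'}v_z\|.$$

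The Cauchy–Schwarz inequality then gives

$$\langle u,Q_Bu\rangle\le\kappa\,\langle u,Q_{B'}u\rangle,\qquad\kappa=p+1+\Big(1+\frac2{\Delta h}\Big)^2.\tag{5}$$

For cubes of side $2^j$ put $\tau_j=2\eta^2(2\kappa/\theta^2)^j$. We have $j=O(\lambda)$ and $\log(2\kappa/\theta^2)=O(\lambda+\log C_0)$. We can therefore fix $C_0$ so that $2\tau_j\le1$ on all levels.

Choose a threshold $\tau_B\in[\tau_j,2\tau_j]$ at distance at least $\tau_j/(4bN)$ from the spectrum of $Q_B$. This is possible because there are at most $bN$ eigenvalues. Let $\Pi_B$ be the spectral projector of $Q_B$ below $\tau_B$. If $B'$ is one of the $2^d$ children of $B$, Eq. (5) implies

$$\|(1-\Pi_B)\Pi_{B'}\|^2\le\kappa\,\tau_{B'}/\tau_B\le\theta^2.\tag{6}$$

On the top level $\partial_\Lambda=0$, so Eq. (3) gives exactly

$$\Pi_\Lambda^-=F,\qquad\Pi_\Lambda^+=1-F.\tag{7}$$

These projectors exhaust each cube up to a surface term. Let $B$ have side $\ell$, and put $s=\operatorname{rank}\partial_B\le2db\,\ell^{d-1}$. At most $s$ eigenvalues of $H_B$ lie in $(-\Delta,\Delta)$. Otherwise some combination $u\neq0$ of their eigenvectors would have $\partial_Bu=0$, and hence $\|Hu\|=\|H_Bu\|<\Delta\|u\|$.

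Within the spectral subspace $\sigma H_B\ge\Delta$, impose the $ps$ linear conditions $\partial_B(H_B-z)^{-1}u=0$. On the remaining subspace the form (4) is at most $\eta^2\|u\|^2$. The min-max principle yields

$$\operatorname{rank}\Pi_B^++\operatorname{rank}\Pi_B^-\ge b\ell^d-(2p+1)s.\tag{8}$$

The wavelets of $B$ are the orbitals that are available in $B$ but not in its children. Let $\Pi'=\sum_{B'}\Pi_{B'}$ be the sum over the children, with $\Pi'=0$ for a single cell. It is a projector because the children are disjoint. Put $D_B=\Pi_B-\Pi'$. By Eq. (6),

$$D_B^2-D_B=(1-\Pi_B)\Pi'+\Pi'(1-\Pi_B)$$

has norm $O(\theta)$. Rounding the eigenvalues of $D_B$ to 0 or 1 therefore gives a projector $P_B$ with $\|P_B-D_B\|=O(\theta)$. The traces of $P_B$ and $D_B$ are integers that differ by $O(N\theta)<1$, so they are equal.

Let the columns of $W_B^\sigma$ be an orthonormal basis of the range of $P_B^\sigma$, to be specified below. Collect all these columns in a matrix $W$, and let $\Omega$ select those with $\sigma=-1$. The sum $\sum_BD_B^\sigma=\Pi_\Lambda^\sigma$ telescopes. By Eq. (7), $W$ is thus a square matrix. Since there are fewer than $2N$ cubes,

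$$\|WW^\dagger-1\|=O(N\theta),\qquad\|W\Omega W^\dagger-F\|=O(N\theta).\tag{9}$$

We obtain $U$ by Gram–Schmidt orthogonalization of $W$, from small cubes to large ones. Dyadic cubes are nested or disjoint, so every column stays in its cube. Because $W$ is square, Eq. (9) also gives $\|W^\dagger W-1\|=O(N\theta)$. The projection of a column on the span of its predecessors then has norm $O(N\theta)$, and each column changes by $O(N\theta)$. Hence $U$ is within $O(N^{3/2}\theta)$ of $W$, and $U\Omega U^\dagger$ is within $\varepsilon$ of $F$.

The wavelets of $B$ and of all its subcubes number $\operatorname{rank}\Pi_B^++\operatorname{rank}\Pi_B^-$. Their orthogonal complement $V_B$ in $B$ plays the role of the scaling functions. By Eq. (8) it has dimension $O(p\ell^{d-1})$, and $V_\Lambda=0$. We have the two-scale relation

$$\bigoplus_{B'}V_{B'}=V_B\oplus\operatorname{span}\{\text{wavelets of }B\}.\tag{10}$$

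This proves (a). The change of basis in Eq. (10) is a unitary of order $O(p\ell^{d-1})$, hence a product of $O(p^2\ell^{2d-2})$ two-coordinate unitaries. Summing over the $N/\ell^d$ cubes of each level proves (c).

The approximation $U\Omega U^\dagger$ is exactly idempotent and has the exact number of electrons. Its occupied wavelets can be regarded as Wannier functions of the metal. By (a), only $\tilde O(N/\ell)$ of them belong to cubes of side $\ell$ or more.

In three dimensions the full matrices in Eq. (10) still hold about $N^{4/3}$ numbers. To go below this we need two facts about inverses. The first is essentially that of Ref. [12], combined with the passage to Cauchy form of Ref. [15]. We prove the version that we use.

**Lemma 1.** *If an invertible matrix $M$ of order $n$ has cost at most $c$, where $c\ge n$, then $M^{-1}$ has cost $O(n\sqrt c)$.*

*Proof.* We may assume $c\le n^2$. Put $m=\lceil n/\sqrt c\,\rceil$ and $k=\lceil n/m\rceil$, and pad $M$ with an identity block to order $mk\le2n$. Let $E$ consist of the first $k$ columns of the identity. Let

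$$K=(E,ME,\dots,M^{m-1}E),$$

and let $K'$ have the block rows $E^T,E^TM,\dots,E^TM^{m-1}$. Both have cost $O(mc)$, the first by Horner's rule.

We may assume that $K$ and $K'$ are invertible. To see this, replace $M$ by $M+tZ$, where $Z$ has identity blocks of order $k$ just above and below the diagonal and zeros elsewhere. The cost remains $O(c)$. For $Z$ alone, $K$ and $K'$ are block triangular with unit diagonal. Hence $\det K$ and $\det K'$ are polynomials in $t$ with leading coefficient 1. They are nonzero for all small $t\ne0$, and the bound on the cost passes to the limit $t\to0$.

With $G=K'MK$ we now have $M^{-1}=KG^{-1}K'$. Let $C_a$ be the cyclic downward shift of the $m$ blocks, with the corner block multiplied by $a$. Only the last block column of $MK-KC_1$ is nonzero, and only the last block row of $C_2^TK'-K'M$. Therefore

$$C_2^TG-GC_1=(C_2^TK'-K'M)MK+K'M(MK-KC_1)$$

has rank at most $2k$. So does $G^{-1}C_2^T-C_1G^{-1}$.

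The eigenvalues $\alpha_i$ of $C_1$ are the $m$th roots of 1, and the eigenvalues $\alpha'_j$ of $C_2^T$ are the $m$th roots of 2. Both matrices are diagonalized by $m\times m$ matrices acting on the block index, at cost $O(m^2k)$. In these two eigenbases the blocks of $G^{-1}$ are

$$\frac{X_iY_j}{\alpha'_j-\alpha_i},$$

with $X_i$ of size $k\times2k$ and $Y_j$ of size $2k\times k$. Applying the $Y_j$, then the scalar matrix $1/(\alpha_j'-\alpha_i)$, and then the $X_i$ costs $O(mk^2+m^2k)$. The total is $O(mc+n^2/m)=O(n\sqrt c)$. ∎

The gain comes from applying this lemma to a transfer matrix. Its order is only the area of the cube, while its cost is only the volume.

**Lemma 2.** *Let $A$ be an invertible local matrix on a cube of side $\ell$, with $w$ components per cell. Then $A^{-1}$ has cost $O(w^2\ell^{d\gamma})$.*

*Proof.* For $\ell\le3$ use the full inverse. Otherwise split $Au=f$ into $\ell$ layers of equations and of unknowns $u_1,\dots,u_\ell$. For $2\le k\le\ell-2$, add the term $t\,u_{k+2}$ to the $k$th layer of equations. The resulting matrix $A_t$ is invertible for small $t\ne0$.

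Given $f$ and $v=(u_1,u_2,u_3)$, the modified equations determine the other layers one after another:

$$u_{k+2}=t^{-1}\big(f_k-A_{k,k-1}u_{k-1}-A_{kk}u_k-A_{k,k+1}u_{k+1}\big).\tag{11}$$

Write the result as $u=Xf+Yv$. Write the residual of the three unused layers of equations, $k=1,\ell-1,\ell$, as $Rf+Mv$. By Eq. (11), each of $X,Y,R,M$ has cost at most $c=O(w^2\ell^d)$.

The matrix $M$ is square of order $n=3w\ell^{d-1}$. It is invertible, since $Mv=0$ implies $A_tYv=0$ and hence $v=0$. Thus

$$A_t^{-1}=X-YM^{-1}R.$$

By Lemma 1 its cost is $O(c+n\sqrt c)=O(w^2\ell^d+w^2\ell^{3d/2-1})$. Let $t\to0$. ∎

The last assertion of Theorem 1 follows at once. Use Eq. (2) with $\delta=\Delta$ and accuracy $\varepsilon/\sqrt{bN}$. Then $(1-r(H))/2$ is within $\varepsilon$ of $F$, and it contains $O(\lambda^2)$ resolvents of cost $O(N^\gamma)$ each.

To prove (b), we express the wavelets of one cube through a single local linear system on that cube. We say that a matrix on $B$, with $b$ components per cell, has *width* $w$ if it equals $XA^{-1}Y$. Here $A$ must be invertible and local with $w$ components per cell, and $X$ and $Y$ must act within cells. By Lemma 2, such a matrix and its adjoint have cost $O(w^2\ell^{d\gamma})$.

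Widths are controlled by the standard linearization of rational expressions [16]. For a local matrix $M$ and for $M_i=X_iA_i^{-1}Y_i$, consider

$$\begin{pmatrix}1&-M\\0&1\end{pmatrix},\qquad\begin{pmatrix}A_1&-Y_1X_2\\0&A_2\end{pmatrix},\qquad\begin{pmatrix}A_1&Y_1\\X_1&0\end{pmatrix}.$$

The inverse of the first has upper right block $M$, so local matrices have width $2b$. The inverse of the second has upper right block $A_1^{-1}Y_1X_2A_2^{-1}$, so widths add under products. They add under sums as well, by taking $A_1\oplus A_2$. If $M_1$ is invertible, so is the third matrix, and its inverse has lower right block $-M_1^{-1}$. Inversion thus adds only $b$ to the width.

Consequently, a sum of $k$ resolvents of a matrix of width $w$ has width $O(kw)$. Extension by zero to a larger cube leaves the width unchanged.

By Eq. (4), $Q_B$ has width $O(\lambda^4)$ and norm at most $e^{O(\lambda)}$. Its spectrum stays at distance at least $e^{-O(\lambda^2)}$ from $\tau_B$. After rescaling, Eq. (2) therefore approximates

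$$\Pi_B=\tfrac12\big(1-\operatorname{sign}(Q_B-\tau_B)\big)$$

to accuracy $\theta$ with $O(\lambda^3)$ poles. Doing the same for the children, we obtain a Hermitian matrix $\tilde P_B$ of width $O(\lambda^7)$ with $\|\tilde P_B-P_B\|=O(\theta)$. The widths do not accumulate from level to level, because each $Q_B$ is defined directly from $H_B$.

It remains to choose the basis $W_B$. We use selected columns of the projector, as in Ref. [17]. Write $P_B=VV^\dagger$ with $V^\dagger V=1$. Among the square submatrices formed from rows of $V$, let $V_0$ have the largest determinant in modulus. By Cramer's rule all elements of $VV_0^{-1}$ have modulus at most 1. Hence $\|V_0^{-1}\|=\|VV_0^{-1}\|\le bN$.

Let $\chi$ be the diagonal projector on the chosen rows. Then $\Gamma=\chi P_B\chi+1-\chi$ has its spectrum in $[(bN)^{-2},1]$. The selected columns of

$$P_B\,\chi\,\Gamma^{-1/2}\tag{12}$$

form an orthonormal basis of the range of $P_B$, and we take them as $W_B$.

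Now replace $P_B$ by $\tilde P_B$, both in Eq. (12) and in $\Gamma$. The formula $\Gamma^{-1/2}=\frac2\pi\int_0^\infty(\Gamma+y^2)^{-1}dy$ shows that the change has norm $O(N^3\theta)$. Then replace the inverse square root by the rational function given after Eq. (3), suitably rescaled, with relative error $\theta$ and $O(\lambda^2)$ poles. The result has width $O(\lambda^9)$ and differs from Eq. (12) by $O(N^3\theta)$.

Each cube thus costs $O(\lambda^{18}\ell^{d\gamma})$. Since $\gamma\ge1$, each of the $O(\lambda)$ levels costs $O(\lambda^{18}N^\gamma)$. The assembled matrix is within $O(N^{7/2}\theta)\le\varepsilon$ of $U$, and the same count holds for its adjoint. This completes the proof of Theorem 1. ∎

Lemma 2 also improves the prefactor of linear scaling at a temperature $0<k_BT\le\frac12$. No gap is needed here, and $k_BT$ replaces $\Delta$ in $\lambda$. On $[-1,1]$ the Fermi function is approximated to accuracy $\varepsilon/(3\sqrt{bN})$ by a polynomial of degree $\ell=\tilde O(1/k_BT)$, because it is analytic and bounded in the strip $|\operatorname{Im}x|\le\pi k_BT/2$. This gives the familiar cost $\tilde O(N/k_BT)$ of the Fermi operator expansion [18]. The same accuracy is reached by a rational function with $O(\lambda^2)$ simple poles off $[-1,1]$ [6].

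Take $d=3$ and $\ell$ a power of two. If $4\ell>L$, apply Lemma 2 to the whole sample. Otherwise consider the columns of the polynomial that belong to one dyadic cube of side $\ell$. They depend only on $H$ in a surrounding cube of side $3\ell$, where we may replace the polynomial by the rational function and apply Lemma 2. In both cases the thermal density matrix is within $\varepsilon$ of a matrix of cost

$$\tilde O\big(N\ell^{1/2}\big)=\tilde O\big(N/\sqrt{k_BT}\,\big).\tag{13}$$

We turn finally to metals at zero temperature in which transport is slower than ballistic. Suppose that for some constants $\nu$ and $0<\beta\le1$ the Green function $\mathcal G=(H-i\delta)^{-1}$ obeys

$$\operatorname{Im}\mathcal G_{xx}\le\nu\quad(N^{-1}\le\delta\le1),\qquad|\mathcal G_{xy}|\le\frac\nu\delta\,e^{-\delta^\beta|x-y|/\nu}\quad(0<\delta\le1).\tag{14}$$

Here $|x-y|$ is the distance between the cells of the basis functions $x$ and $y$. The first condition bounds the local density of states. The second says that an electron travels a distance of at most about $\delta^{-\beta}$ in the time $1/\delta$, so diffusion corresponds to $\beta=\frac12$. We take Eq. (14) as a hypothesis. For the status of diffusion in random models see Ref. [19]. Constants may now also depend on $\nu$.

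**Theorem 2.** *Under Eq. (14), $F$ is within $\varepsilon$ of a nested expression*

$$f_0+\Phi_0+T_1\big(\Phi_1+T_2(\Phi_2+\cdots)T_2^\dagger\big)T_1^\dagger\tag{15}$$

*with $O(\lambda)$ levels. Its matrices have norm at most 4, elements of $O(\lambda)$ bits, and $\tilde O(N^{\max(1,\,2-2/(\beta d))})$ nonzero elements in total. In three dimensions this is $\tilde O(N)$ whenever $\beta\le\frac23$.*

*Proof.* We split $F$ into energy shells, as in the renormalization scheme of Baer and Head-Gordon [20], and represent each shell on a random subset of the basis.

Fix an even function $0\le g\le1$ of Gevrey class 2 that equals 1 on $[-1,1]$ and vanishes outside $(-2,2)$. Put $\delta_j=2^{-j}$, $g_j=g(H/\delta_j)$ and $f_j=F(g_j-g_{j+1})$. Then $g_0=1$, $g_{j-1}g_j=g_j$ and $g_{j-1}f_j=f_j$. Also $g_j=0$ once $2\delta_j\le\Delta$, so $F=\sum_jf_j$ has $O(\lambda)$ terms.

Let $\delta_j'=\max(\delta_j,1/N)$. From $g_j^2\le5\delta_j'^2(H^2+\delta_j'^2)^{-1}$ and Eq. (14) we get $(g_j^2)_{xx}\le5\nu\delta_j'$. On each level, keep each basis function independently with probability $q_j=\min(1,C\lambda\delta_j')$. Let $S_j$ be $q_j^{-1/2}$ times the restriction to those kept, and put

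$$M_j=g_j(1-S_j^\dagger S_j)g_j .$$

If $q_j=1$, then $M_j=0$. Otherwise $M_j$ is a sum of independent centred Hermitian matrices. Their norms, and the norm of the sum of their variances, are at most $\rho=5\nu/(C\lambda)$. The matrix Bernstein inequality [21] bounds the probability of $\|M_j\|\ge t$ by $2bN\exp(-t^2/(2\rho+2\rho t/3))$. For large $C$, with probability at least $\frac34$, we thus have $\|M_j\|\le\frac12$ on all levels. In that case also $\|S_jg_j\|^2\le\frac32$.

Define the interpolation matrix

$$I_j=(1-M_j)^{-1}g_jS_j^\dagger,$$

so that $I_0=1$. If $g_ju=u$, then $(1-M_j)u=g_jS_j^\dagger S_ju$, that is, $u=I_jS_ju$. By the Neumann series, the range of $I_j$ lies in that of $g_j$, where $g_{j-1}=1$. Hence

$$I_j=I_{j-1}T_j,\quad T_j=S_{j-1}I_j,\qquad f_{j+1}=I_j\Phi_jI_j^\dagger,\quad\Phi_j=S_jf_{j+1}S_j^\dagger .$$

With these matrices Eq. (15) equals $F$ exactly, and $\|T_j\|\le3$, $\|\Phi_j\|\le\frac32$.

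Next we truncate. Both $g_j$ and $f_j$ are fixed, compactly supported Gevrey functions of $H/\delta_j$. They are therefore Fourier series in the unitary matrix $1+2i\delta_j(H-i\delta_j)^{-1}$, with coefficients $O(e^{-c\sqrt{|k|}})$ for some $c>0$. For any constant $C_1$, an error $e^{-C_1\lambda}$ requires $O(\lambda^2)$ terms of these series and $O(\lambda)$ terms of the Neumann series for $(1-M_j)^{-1}$. By Eq. (14) the unitary matrix can be cut off at distance $O(\lambda\delta_j^{-\beta})$ with the same error.

Since $\|S_j\|\le\sqrt N$, it follows that $f_0$, $T_j$ and $\Phi_j$ are approximated to any accuracy $e^{-C_1\lambda}$ by matrices of range $\tilde O(\delta_j^{-\beta})$, with elements of $O(\lambda)$ bits. The norm bounds show that Eq. (15) amplifies these errors by at most $e^{O(\lambda)}$. A large $C_1$ makes the total error at most $\varepsilon$.

The expected number of retained elements on level $j$ is

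$$\tilde O\big(N+N\delta_j'^2\min(N,\delta_j^{-\beta d})\big).$$

For $\beta d\le2$ this is $\tilde O(N)$. For $\beta d>2$ it is largest near $\delta_j=N^{-1/(\beta d)}$, where it is $\tilde O(N^{2-2/(\beta d)})$. By Markov's inequality the total is at most four times its mean with probability at least $\frac34$. Some choice of subsets therefore meets all the requirements. ∎

Like the counts of Ref. [3], ours concern storing and applying the density matrix, and not the work of finding its compressed form. The exponent $7/6$ and Eq. (13) count exact arithmetic operations. The recursion (11) can amplify rounding errors exponentially, and we claim no saving in bit operations from it. The numerically stable representations are those of Theorem 1(c) and Theorem 2. We have not optimized the powers of $\lambda$. We do not know whether $7/6$ is optimal, or whether a stable representation can go below $4/3$ for every three-dimensional Hamiltonian.

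In summary, no prescribed basis makes all metallic density matrices sparse, but wavelets adapted to the Hamiltonian make each of them diagonal. With the transform included, the number of coefficients is nearly linear in one and two dimensions. In three dimensions its exponent is at most $7/6$, below the $4/3$ of nested dissection. For diffusive metals a stable multilevel representation reaches the exponent 1 in three dimensions as well.

---

[1] W. Kohn, Phys. Rev. Lett. **76**, 3168 (1996).

[2] M. Benzi, P. Boito and N. Razouk, SIAM Rev. **55**, 3 (2013).

[3] S. Goedecker and O. V. Ivanov, arXiv:cond-mat/9806069 (1998).

[4] G. Beylkin, N. Coult and M. J. Mohlenkamp, J. Comput. Phys. **152**, 32 (1999); D. Kressner and A. Šušnjara, SIAM J. Matrix Anal. Appl. **38**, 984 (2017).

[5] Z. Wang, arXiv:2608.26824 (2026).

[6] L. Lin, J. Lu, L. Ying and W. E, Chin. Ann. Math. Ser. B **30**, 729 (2009).

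[7] A. George, SIAM J. Numer. Anal. **10**, 345 (1973); L. Lin, M. Chen, C. Yang and L. He, J. Phys.: Condens. Matter **25**, 295501 (2013).

[8] M. T. Fishman and S. R. White, Phys. Rev. B **92**, 075132 (2015).

[9] Y. He, K. Li, Y. Zhang and H. C. Po, arXiv:2308.09377 (2023); S. L. Wong and A. C. Potter, arXiv:2506.04200 (2025).

[10] J. Haegeman, B. Swingle, M. Walter, J. Cotler, G. Evenbly and V. B. Scholz, Phys. Rev. X **8**, 011003 (2018).

[11] R. E. Bank and D. J. Rose, SIAM J. Numer. Anal. **14**, 792 (1977).

[12] W. Eberly, M. Giesbrecht, P. Giorgi, A. Storjohann and G. Villard, arXiv:cs/0603082 (2006); Proc. ISSAC 2007, p. 143.

[13] F. Stenger, *Numerical Methods Based on Sinc and Analytic Functions*, Springer, New York (1993).

[14] R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press (2014), Chapter 9.

[15] I. Gohberg, T. Kailath and V. Olshevsky, Math. Comp. **64**, 1557 (1995).

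[16] J. W. Helton, S. A. McCullough and V. Vinnikov, J. Funct. Anal. **240**, 105 (2006).

[17] A. Damle, L. Lin and L. Ying, J. Chem. Theory Comput. **11**, 1463 (2015); for the determinant criterion, S. A. Goreinov, E. E. Tyrtyshnikov and N. L. Zamarashkin, Linear Algebra Appl. **261**, 1 (1997).

[18] S. Goedecker and L. Colombo, Phys. Rev. Lett. **73**, 122 (1994).

[19] S. Dubova, F. Yang, H.-T. Yau and J. Yin, arXiv:2507.20274 (2025).

[20] R. Baer and M. Head-Gordon, Phys. Rev. B **58**, 15296 (1998).

[21] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012).
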